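\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\widehat{\mathbb{C}}}
\newcommand{\schottky}{\mathfrak{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Dir}{\Delta_{\mathrm{Dir}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Holomorphic factorization by cutting and regluing]
{Holomorphic factorization of determinants of Laplacians
by cutting and regluing the Riemann sphere}
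\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the McIntyre--Takhtajan formula
\[
\frac{{\det}'\Delta_n}{\det N_n}
=c_{g,n}\exp\Bigl\{-\frac{6n^2-6n+1}{12\pi}S\Bigr\}|F(n)|^2
\]
for the Laplacian on $n$-differentials, for all $n>1$ and all Schottky
groups of rank $g>1$. The argument uses no variation of moduli. When the
Riemann sphere is cut along the $2g$ Schottky curves and the pieces are
reglued by the generators, one obtains the Riemann surface together with
$g$ spheres. The product $F(n)$ is the Jacobian of a linear change of
boundary values, and the classical Liouville action $S$ is the conformal
anomaly of the spheres. The proof gives the constant $c_{g,n}$, and it
restores a monomial in two multipliers which is missing from the original
statement.
\end{abstract}

\maketitle

%----------------------------------------
\section{Introduction}
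%----------------------------------------

Give the elliptic curve $\C^*/q^{\mathbb Z}$, $q=e^{2\pi i\tau}$, its flat
metric of unit area. Kronecker's first limit formula evaluates the
regularized determinant of its Laplacian \cite{RS73}:
\begin{equation}\label{torus}
\frac{{\det}'\Delta_0}{\im\tau}
=4|q|^{1/6}\,\Bigl|\prod_{m=1}^{\infty}(1-q^m)^2\Bigr|^2 .
\end{equation}

In genus $g>1$ the group $q^{\mathbb Z}$ is replaced by a \emph{marked
Schottky group} $\Gamma\subset\mathrm{PSL}(2,\C)$ with free generators
$L_1,\dots,L_g$. Put $L_{-r}=L_r^{-1}$. By definition there are Jordan
domains $D_r\subset\sphere$, $r=\pm1,\dots,\pm g$, with smooth boundaries
$C_r$ and disjoint closures, such that
\[
L_r(\sphere\setminus\overline{D}_r)=D_{-r}.
\]
Let $D=\sphere\setminus\bigcup_r\overline D_r$, and orient the $C_r$ as
the boundary of $D$. The translates of $\overline D$ fill a domain
$\Omega$, and $X=\Gamma\backslash\Omega$ is a compact Riemann surface of
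genus $g$. Every $\gamma\neq\mathrm{id}$ in $\Gamma$ is conjugate in
$\mathrm{PSL}(2,\C)$ to $z\mapsto q_\gamma z$ with $0<|q_\gamma|<1$; we
write $q_r=q_{L_r}$. We normalize $\Gamma$ so that $L_1z=q_1z$ and the
attracting fixed point of $L_2$ is $1$. The normalized groups form the
Schottky space $\schottky_g$, a domain in $\C^{3g-3}$.

Let $\rho|\ud z|^2$ be the hyperbolic metric of $X$, lifted to $\Omega$,
and let $\ud^2z$ be the Euclidean area form. The \emph{classical Liouville
action} of Zograf and Takhtajan \cite{ZT87b} is
\begin{equation}\label{action}
S=\iint\limits_D\bigl(|\partial_z\log\rho|^2+\rho\bigr)\,\ud^2z
+\sum_{r=2}^gS_r,
\end{equation}
where, with $c(L_r)$ the lower left entry of $L_r$,
\[
S_r=\frac i2\oint_{C_r}\Bigl(\log\rho-\frac12\log|L_r'|^2\Bigr)
\Bigl(\frac{L_r''}{L_r'}\,\ud z
-\frac{\overline{L_r''}}{\overline{L_r'}}\,\ud\bar z\Bigr)
+4\pi\log|c(L_r)|^2 .
\]
The product in \eqref{torus} is replaced by
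\begin{equation}\label{F0}
F_0(n)=\prod_{\{\gamma\}}\prod_{m=0}^{\infty}(1-q_\gamma^{n+m}),
\end{equation}
taken over the nontrivial primitive conjugacy classes of $\Gamma$ (an
element is primitive if it is not a proper power). For the Laplacian on
functions the result is due to Zograf \cite{Zog89,Zog97}. We recall it for
comparison and shall not use it.

\begin{theorem}[Zograf]
Let $\boldsymbol\tau$ be the period matrix of $X$. There are a constant
$c_g$ and a holomorphic function $F$ on $\schottky_g$ such that
\[
\frac{{\det}'\Delta_0}{\det\im\boldsymbol\tau}
=c_g\exp\Bigl\{-\frac{S}{12\pi}\Bigr\}|F|^2 ,
\]
and $F=F_0(1)$ when the exponent of convergence of $\Gamma$ is less
than $1$.
\end{theorem}

McIntyre and Takhtajan \cite{MT06} extended this to the Laplacian
$\Delta_n$ on $n$-differentials, $n>1$. They normalize holomorphic
$n$-differentials as follows. Let $\Pi$ be the space of polynomials of
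degree at most $2n-2$, and let
\[
\widetilde\Pi^g=\{(p_1,\dots,p_g)\in\Pi^g:\
p_1\in\C z^{n-1},\ p_2(1)=0\}.
\]
This space has dimension $d=(2n-1)(g-1)$. Fix once and for all a basis
$\xi_1,\dots,\xi_d$ of it. For $\varphi\in H^0(X,\omega_X^n)$ and
$p=(p_1,\dots,p_g)\in\Pi^g$ put
\begin{equation}\label{pairing}
(\varphi,p)=-\frac1{2i}\sum_{r=1}^g\oint_{C_r}\varphi\,p_r\,\ud z .
\end{equation}
The \emph{natural basis} $\varphi_1,\dots,\varphi_d$ of
$H^0(X,\omega_X^n)$ is characterized by $(\varphi_j,\xi_k)=\delta_{jk}$;
see \cite[(4.1)]{MT06}. Its Gram matrix for the hyperbolic metric is
denoted by $N_n$. The purpose of this paper is to give a direct proof of
their theorem, in the following form.

\begin{theorem}\label{main}
Let $g>1$ and $n>1$. The natural basis exists at every point of
$\schottky_g$ and depends holomorphically on that point. The product
\eqref{F0} converges absolutely, and
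\begin{equation}\label{Fn}
F(n)=\Phi\,F_0(n),\qquad
\Phi=(1-q_2^{1-n})\prod_{j=1}^{n-1}(1-q_1^{j})(1-q_1^{-j}),
\end{equation}
is a holomorphic function on $\schottky_g$. Everywhere on $\schottky_g$,
\begin{equation}\label{factorization}
\frac{{\det}'\Delta_n}{\det N_n}
=c_{g,n}\exp\Bigl\{-\frac{6n^2-6n+1}{12\pi}S\Bigr\}|F(n)|^2,
\end{equation}
where the constant $c_{g,n}>0$, given by \eqref{constant}, depends only on
$g$, $n$ and the fixed basis of $\widetilde\Pi^g$.
\end{theorem}

This statement corrects \cite[Theorem 2]{MT06} in one respect. The product
printed there is
\begin{equation}\label{printed}
(1-q_2^{n-1})\prod_{j=1}^{n-1}(1-q_1^j)^2\,F_0(n)
=\pm\,q_1^{n(n-1)/2}q_2^{n-1}F(n).
\end{equation}
By Theorem \ref{main}, the printed formula holds once $\varphi_1$ is
divided by the nowhere vanishing holomorphic function
$q_1^{n(n-1)/2}q_2^{n-1}$, and it does not hold without this change. The
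need for the monomial can already be seen in genus one, where
$S=-2\pi\log|q|$ and there is no $q_2$. With \eqref{Fn}, the right side of
\eqref{factorization} is then proportional to \eqref{torus} for every $n$,
as it should be on a flat torus, whereas \eqref{printed} gives an extra
factor $|q|^{n(n-1)}$. In Remark \ref{omitted} we locate the omitted term
in \cite{MT06}.

The proof in \cite{MT06}, like its quasi-Fuchsian counterpart
\cite{MTeo08}, compares the derivatives of the two sides with respect to
the moduli. It rests on the variational formulas of Zograf and Takhtajan
for ${\det}'\Delta_n$ and for $S$ \cite{ZT87a,ZT87b}, on a Poincar\'e
series for the Green's function of $\delbar$, and on separate computations
of the variations of $\det N_n$ and $F(n)$.

We need none of these. Fix $\Gamma$, cut the sphere along the curves $C_r$,
and reglue by the generators. The domain $D$ closes up to $X$, and each
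pair $D_r$, $D_{-r}$ closes up to a sphere. The old sphere and the new
disconnected surface have the same pieces and are isometric near the cuts.
Hence the ratio of their determinants is a ratio of Fredholm determinants
of two Hermitian forms on the space of boundary values. These forms are
related by an explicit linear substitution, which produces
$|F(n)|^2\det N_n$. The determinants of the $g+1$ spheres produce $S$.
Apart from textbook analysis, we use two general facts about regularized
determinants: the conformal anomaly formula, on the sphere only, and the
gluing formula of Burghelea, Friedlander and Kappeler.

The ingredients have been used before. The reduction of ratios of
determinants to boundary data goes back to Forman \cite{For87} and to
\cite{BFK92}. Gluing and anomaly formulas were combined by Wentworth
\cite{Wen12} for Dolbeault Laplacians, and by Wang \cite{Wan19} for the
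universal Liouville action. Proposition \ref{transfer} is an instance of
Ruelle's transfer operator method \cite{Rue76}. Products of this kind arise
from sewing in string theory \cite{DFLS87}, and Tuite and Welby \cite{TW23}
identified the product for $n$-differentials with the determinant of a
sewing matrix. Ichikawa \cite{Ich21} evaluated the constant in the
factorization formula by the arithmetic Riemann--Roch theorem, taking the
formula itself as known. Our contribution is the comparison in Proposition
\ref{regluing} and the proof of Theorem \ref{main} that results from it.

The paper is organized as follows. Section \ref{basics} fixes notation and
states the quoted results. In Section \ref{boundary} we write $F_0(n)$ as a
Fredholm determinant on boundary values. Section \ref{basis} obtains $N_n$
from a minimum problem and $\Phi$ from a finite determinant. Theorem
\ref{main} is proved in Section \ref{proof}.

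%----------------------------------------
\section{Basic facts}\label{basics}
%----------------------------------------

Throughout, $g>1$, $n>1$ and $\nu=6n^2-6n+1$.

\subsection{Schottky groups}\label{groups}
Let $\gamma=L_{r_1}\cdots L_{r_m}$ be a reduced word, so that
$r_{j+1}\neq-r_j$. Then $\gamma$ maps $\sphere\setminus\overline D_{r_m}$
into $D_{-r_1}$. If $\gamma$ is \emph{cyclically reduced}, that is, if also
$r_m\neq-r_1$, then it maps $\overline D_{-r_1}$ into $D_{-r_1}$. In that
case its attracting fixed point lies in $D_{-r_1}$, and likewise its
repelling fixed point $b_\gamma$ lies in $D_{r_m}$. In particular
$\infty\in D_1$. For groups close to $\Gamma$ we may keep the curves
$C_1,\dots,C_g$ and take their images under the generators as
$C_{-1},\dots,C_{-g}$.

\begin{lemma}\label{convergence}
The product \eqref{F0} converges absolutely and locally uniformly on
$\schottky_g$. Thus $F_0(n)$ is holomorphic and has no zeros.
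\end{lemma}

\begin{proof}
Let $\chi\le2$ be the chordal distance, $\|\gamma'\|$ the spherical
derivative, and $\varepsilon$ the least distance between two of the $D_r$.
If $\gamma$ is cyclically reduced and $z\in D$, then
\[
|q_\gamma|=\|\gamma'(z)\|\,
\frac{\chi(z,b_\gamma)^2}{\chi(\gamma z,b_\gamma)^2}
\le4\varepsilon^{-2}\|\gamma'(z)\| .
\]
Square this and integrate over $D$ with respect to spherical area. The
domains $\gamma D$ are disjoint, so the sum of $|q_\gamma|^2$ over all
cyclically reduced words is at most
$64\pi\varepsilon^{-4}/\operatorname{area}(D)$. This bound is locally
uniform on $\schottky_g$. Since the $q_\gamma$ are holomorphic, the mean
value inequality gives $\sum\sup_K|q_\gamma|^2<\infty$ for compact
$K\subset\schottky_g$. Every nontrivial conjugacy class contains a
cyclically reduced word, and $n\geq2$, so the lemma follows.
\end{proof}

\subsection{The operators $\delbar$ and $\Delta$}\label{operators}
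On a compact Riemann surface with a conformal metric $h|\ud z|^2$, a
differential $u\,\ud z^m\ud\bar z^l$ has norm
$\|u\|^2=\iint|u|^2h^{1-m-l}\,\ud^2z$, and $\Delta_m=\delbar^*\delbar$ acts
on $m$-differentials. Determinants of elliptic operators are zeta
regularized, and a prime means that zero eigenvalues are left out.

From now on a \emph{section} is a $(1-n)$-differential,
$\Delta=\Delta_{1-n}$, and $\gamma^*u=(u\circ\gamma)(\gamma')^{1-n}$. We
write $W^s$ for the $L^2$ Sobolev spaces of sections. The antilinear
isometry $\varphi\mapsto h^{1-n}\overline\varphi$ carries $\Delta_n$ to
the operator $\delbar\delbar^*$ on $(1-n,1)$-differentials. Therefore
${\det}'\Delta_n={\det}'\Delta$, and the orthogonal complement of the
closed subspace $\delbar W^1$ of $L^2$ consists of the
$h^{1-n}\overline\varphi$ with $\varphi$ a holomorphic $n$-differential.

On $X$ there are no nonzero holomorphic sections, and
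$\dim H^0(X,\omega_X^n)=d$. On $\sphere$ the holomorphic sections form the
space $\Pi$, and $\delbar:W^1\to L^2$ is onto.

\subsection{The anomaly formula}
For a smooth metric $h|\ud z|^2$ on $\sphere$ put
\[
Z(h)=\frac{{\det}'\Delta}{\det[\langle z^j,z^k\rangle]_{j,k=0}^{2n-2}} .
\]
The conformal anomaly formula (\cite{Alv83}, \cite[Theorem 1.23]{BGS88})
states that for every smooth real function $\psi$ on $\sphere$,
\begin{equation}\label{anomaly}
\frac{\ud}{\ud t}\Big|_{t=0}\log Z(e^{t\psi}h)
=-\frac{\nu}{12\pi}\iint\psi\,K_h\,h\,\ud^2z ,
\end{equation}
where $K_h=-2h^{-1}\partial_z\partial_{\bar z}\log h$ is the curvature. To
integrate it, put $h_\infty=\lim_{z\to\infty}|z|^4h(z)$ and
\begin{equation}\label{I}
I(h)=\lim_{R\to\infty}\Bigl(\;\iint\limits_{|z|<R}
|\partial_z\log h|^2\,\ud^2z-8\pi\log R\Bigr)+4\pi\log h_\infty .
\end{equation}
By Green's formula, the variation of the limit in \eqref{I} is
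$\iint\psi K_hh\,\ud^2z-4\pi\psi(\infty)$. The variation of the last term
is $4\pi\psi(\infty)$. Hence
\begin{equation}\label{sphere}
Z(h)=a_n\exp\Bigl\{-\frac{\nu}{12\pi}I(h)\Bigr\},
\end{equation}
where $a_n>0$ depends only on $n$.

\subsection{The gluing formula}
Let $M$ be a compact Riemann surface with a conformal metric, not
necessarily connected. Let $C\subset M$ be a union of disjoint smooth
simple closed curves that meets every component. Denote by $\Dir$ the
operator $\Delta$ on $M$ cut along $C$, with Dirichlet conditions. It is
invertible, because a holomorphic section with zero boundary values
vanishes. For $\lambda\geq0$ and $f\in W^{1/2}(C)$ put
\begin{equation}\label{Q}
Q^\lambda(f)=\min\{\|\delbar u\|^2+\lambda\|u\|^2:\
u\in W^1(M),\ u|_C=f\}.
\end{equation}
For $\lambda>0$ we have
$Q^\lambda(f)=\langle\cR(\lambda)f,f\rangle_{L^2(C)}$, where the
\emph{Neumann jump operator} $\cR(\lambda)$ is a positive elliptic
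pseudodifferential operator of order one. The theorem of Burghelea,
Friedlander and Kappeler \cite{BFK92}, which holds for elliptic operators
on vector bundles, gives
\begin{equation}\label{BFK}
\det(\Delta+\lambda)=B(\lambda)\,\det(\Dir+\lambda)\,\det\cR(\lambda).
\end{equation}
Here the factor $B(\lambda)$ and the complete symbol of $\cR(\lambda)$
depend only on the metric in an arbitrarily small neighbourhood of $C$.

\begin{lemma}\label{expansion}
Let $Pf$ be the minimizer in \eqref{Q} for $\lambda=0$. Then
$P:W^{1/2}(C)\to L^2(M)$ is a Hilbert--Schmidt operator, and
\[
Q^\lambda(f)=Q^0(f)+\lambda\|Pf\|^2
-\lambda^2\langle(\Dir+\lambda)^{-1}Pf,Pf\rangle .
\]
\end{lemma}

\begin{proof}
$P$ is the Poisson operator of the Dirichlet problem, so it extends to a
bounded map $W^{-1/2}(C)\to L^2(M)$. The inclusion
$W^{1/2}(C)\subset W^{-1/2}(C)$ is Hilbert--Schmidt since $\dim C=1$. For
$u=Pf+v$ with $v|_C=0$, the expression in \eqref{Q} equals
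$Q^0(f)+\|\delbar v\|^2+\lambda\|Pf+v\|^2$. It is least for
$v=-\lambda(\Dir+\lambda)^{-1}Pf$, and this gives the formula.
\end{proof}

\subsection{Determinants of Hermitian forms}
We refer to \cite{Sim05} for trace class operators and Fredholm
determinants. Call a form $Q(v)=\langle Tv,v\rangle$ on a Hilbert space $V$
\emph{admissible} if $T\geq0$ and $T-1$ is of trace class, and put
$\det Q=\det T$. If $Q$ has no nonzero null vectors, then $T$ is invertible
and $\det Q>0$.

\begin{lemma}\label{forms}
Let $Q$ be an admissible form on $V$.
\begin{itemize}
\item[(i)] Let $U:V'\to V$ be bounded and invertible. The form $Q\circ U$
is admissible if and only if $U^*U-1$ is of trace class, and then
\[
\det(Q\circ U)=\det(U^*U)\det Q .
\]
When $V'=V$, the factor $\det(U^*U)$ equals $|\det U|^2$ if $U-1$ is of
trace class, and it equals $1$ if $U^2=1$.
\item[(ii)] Let $V=V_0\oplus\C^m$ be an orthogonal sum, and suppose that
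$Q$ has no nonzero null vectors in $V_0$. Then
$\det Q=\det(Q|_{V_0})\det Q^\flat$, where
$Q^\flat(t)=\min_{v\in V_0}Q(v+t)$ for $t\in\C^m$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), note that $U^*TU-U^*U$ is of trace class and that
$U^*TU=(U^*U)(U^{-1}TU)$. If $U^2=1$, the positive operator $U^*U$ is
similar to its inverse $UU^*$, so its determinant is $1$. Part (ii) is
block elimination: the matrix of $Q^\flat$ is the Schur complement
$T_{11}-T_{10}T_{00}^{-1}T_{01}$.
\end{proof}

%----------------------------------------
\section{Boundary values and the product $F_0(n)$}\label{boundary}
%----------------------------------------

Let $C=\bigcup_rC_r$, $D'=\bigcup_rD_r$ and $\cB=W^{1/2}(C)$. An element
$f=(f_r)$ of $\cB$ splits as $f^++f^-$, where $f^\pm$ is supported on the
curves with $\pm r>0$. The generators define an involution $\sigma$ of
$\cB$ which exchanges these two parts:
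\[
(\sigma f)_r=L_r^*f_{-r}.
\]
Choose a smooth metric $\rho_0$ on $\sphere$ that equals $\rho$ near
$\overline D$. For this metric, let $E(f)$ and $E'(f)$ be the least values
of $\|\delbar u\|^2$ among the sections with boundary values $f$ in
$W^1(D)$ and in $W^1(D')$, respectively. Each of these forms is unchanged
if one adds to $f$ the boundary values of a holomorphic section over the
corresponding domain.

Let $\cO=\bigoplus_r\cO_r$ be the null space of $E'$. It is the closed
subspace of those $f$ for which every $f_r$ extends holomorphically to
$D_r$. Then $\sigma\cO$ consists of the $f$ for which every $f_r$ extends
holomorphically to the exterior of $D_r$. Hence
\[
\cP:=\cO\cap\sigma\cO=\Pi^{2g}.
\]
Moreover $\cO+\sigma\cO=\cB$. Indeed, extend $f_r$ to
$u\in W^1(\sphere)$, and choose $v\in W^1(\sphere)$ with
$\delbar v=\delbar u$ on $D_r$ and $\delbar v=0$ outside. Then $u-v$ is
holomorphic in $D_r$, and $v$ is holomorphic outside.

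Choose a closed complement $\cH_r$ of $\Pi$ in $\cO_r$, and put
$\cH=\bigoplus_r\cH_r$. We obtain a topological direct sum
$\cB=\cH\oplus\cP\oplus\sigma\cH$, and accordingly we write
\begin{equation}\label{split}
f=x+p+\sigma y,\qquad x,y\in\cH,\quad p\in\cP .
\end{equation}

Define the \emph{transfer operator} $\cL:\cO\to\cO$ by
\[
(\cL x)_r=\sum_{s\neq r}L_s^*x_{-s}.
\]
This makes sense because $L_s^*x_{-s}$ is holomorphic outside
$\overline D_s$. The full sum $\sum_sL_s^*x_{-s}$ is a holomorphic section
over $D$ with boundary values $\sigma x+\cL x$. This gives the identity on
which the proof rests:
\begin{equation}\label{key}
E(f+\sigma x)=E(f-\cL x)\qquad\text{for all }f\in\cB,\ x\in\cO .
\end{equation}

\begin{proposition}\label{transfer}
The operator $\cL$ is of trace class and preserves $\cP$. On $\cO/\cP$ we
have $\det(1-\cL)=F_0(n)$. In particular, $1-\cL$ is invertible there.
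\end{proposition}

\begin{proof}
For $s\neq r$ the set $L_s(\overline D_r)$ is compact in $D_{-s}$. By
Cauchy's estimates $\cL$ is therefore bounded from $\cO$ to $W^2(C)$, and
the inclusion $W^2(C)\subset W^{1/2}(C)$ is of trace class. M\"obius
transformations preserve $\Pi$, so $\cL$ preserves $\cP$.

The diagonal blocks of $\cL^m$ are sums of operators $\gamma^*$. There is
one for each cyclically reduced word $\gamma=L_{r_1}\cdots L_{r_m}$, and it
acts on $\cO_{-r_1}$. Take a M\"obius coordinate $w$ in which
$\gamma w=q_\gamma w$. Then $D_{-r_1}$ is a bounded domain containing $0$,
and $\gamma^*u(w)=q_\gamma^{1-n}u(q_\gamma w)$. Comparison of Taylor
coefficients shows that the generalized eigenspaces are the lines $\C w^j$,
$j\geq0$, with eigenvalues $q_\gamma^{j+1-n}$. The first $2n-1$ of these
lines span $\Pi$. By Lidskii's theorem, the trace of $\gamma^*$ on
$\cO_{-r_1}/\Pi$ is $q_\gamma^n/(1-q_\gamma)$.

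Every cyclically reduced word is a power of a unique primitive one. A
primitive class $\{\gamma\}$ whose cyclically reduced words have length
$l(\gamma)$ contains exactly $l(\gamma)$ of them. So on $\cO/\cP$, for
small $t$,
\[
\det(1-t\cL)
=\exp\Bigl\{-\sum_{\{\gamma\}}\sum_{j=1}^\infty
\frac{t^{jl(\gamma)}}{j}\frac{q_\gamma^{jn}}{1-q_\gamma^j}\Bigr\}
=\prod_{\{\gamma\}}\prod_{m=0}^\infty(1-t^{l(\gamma)}q_\gamma^{n+m}).
\]
The left side is entire in $t$. By Lemma \ref{convergence} the product
converges uniformly for $|t|\le1$, so the identity holds at $t=1$.
\end{proof}

%----------------------------------------
\section{The natural basis}\label{basis}
%----------------------------------------

Write $\cP=\cP^+\oplus\cP^-$ according to the sign of $r$, and let $e^\pm$
be the monomial basis of $\cP^\pm$. Determinants of bases of $\cP$ are
taken relative to $(e^+,e^-)$. We identify $\Pi^g$ with $\cP^+$, so that
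$\xi=(\xi_1,\dots,\xi_d)$ is a list of vectors in $\cP^+$. We embed $\Pi$
in $\cP$ by restricting a polynomial to all the curves, and denote its
monomial basis by $e^0$.

\begin{lemma}\label{finite}
The list $((1+\sigma)e^-,\xi,e^0)$ is a basis of $\cP$. Its determinant
has absolute value $b|\Phi|$, where $b>0$ depends only on $\xi$.
\end{lemma}

\begin{proof}
The unipotent map $p\mapsto p-\sigma p^-$ takes $(1+\sigma)e^-$ to $e^-$
and fixes $\xi$. For $p\in\Pi$, the $\cP^+$ component of the image is
$(p-L_r^*p)_{r>0}$. Up to a nonzero factor depending only on $\xi$, the
determinant is therefore that of the resulting map
$\Pi\to\Pi^g/\widetilde\Pi^g$.

As coordinates on the target take the coefficients of $z^j$ in $p_1$ for
$j\neq n-1$, together with $p_2(1)$. On the source take the same
coefficients of $p$, together with $p(1)$. Since
$L_1^*z^j=q_1^{j+1-n}z^j$ and $(L_2^*p)(1)=q_2^{1-n}p(1)$, the map is
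diagonal, with entries $1-q_1^{j+1-n}$ and $1-q_2^{1-n}$. Their product
is $\Phi\neq0$.
\end{proof}

\begin{proposition}\label{gram}
The natural basis exists, is unique, and is holomorphic on $\schottky_g$.
The Hermitian form
\begin{equation}\label{minimum}
\eta\longmapsto\min_{x\in\cH,\ p^-\in\cP^-}
E\bigl((1+\sigma)(x+p^-)+\eta\bigr),\qquad\eta\in\widetilde\Pi^g,
\end{equation}
has determinant $1/\det N_n$ in the basis $\xi$.
\end{proposition}

\begin{proof}
Let $u$ be a smooth section over $\overline D$ with boundary values $\eta$.
By \eqref{split}, the vectors $(1+\sigma)(x+p^-)$ are exactly the
$\sigma$-invariant elements of $\cB$. The sections in $W^1(D)$ with
$\sigma$-invariant boundary values form $W^1(X)$. So \eqref{minimum} is the
squared distance from $\delbar u$ to $\delbar W^1(X)$. Let
$\psi_1,\dots,\psi_d$ be an orthonormal basis of $H^0(X,\omega_X^n)$. By
Section \ref{operators} and Stokes' theorem, this squared distance is
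\begin{equation}\label{periods}
\sum_j\bigl|\langle\delbar u,\rho^{1-n}\overline\psi_j\rangle\bigr|^2
=\sum_j\Bigl|\iint\limits_D\psi_j\,\partial_{\bar z}u\,\ud^2z\Bigr|^2
=\sum_j|(\psi_j,\eta)|^2 .
\end{equation}

Suppose that it vanishes. By \eqref{key}, for some $x$ and $p^-$ the
element $f=(1-\cL)x+(1+\sigma)p^-+\eta$ of $\cO$ satisfies $E(f)=0$. Then
$f$ extends holomorphically to the whole sphere, so $f\in\Pi$. Proposition
\ref{transfer} gives $x=0$, and then Lemma \ref{finite} gives $\eta=0$.

Thus the matrix $\Psi=[(\psi_j,\xi_k)]$ is invertible, and the natural
basis is the unique solution of $\psi_j=\sum_k\Psi_{jk}\varphi_k$. Taking
Gram determinants, we get $|\det\Psi|^2\det N_n=1$. By \eqref{periods},
$|\det\Psi|^2$ is the determinant of \eqref{minimum}.

The part of the limit set $\sphere\setminus\Omega$ lying in $D_r$ is
determined by the marking: it consists of the limit points of reduced words
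beginning with $L_{-r}$. By Cauchy's theorem, the pairing \eqref{pairing}
therefore does not depend on the choice of the curves. Locally on
$\schottky_g$, keep $C_1,\dots,C_g$ fixed and take a holomorphic frame of
the bundle with fibres $H^0(X,\omega_X^n)$. Its pairings with the $\xi_k$
form an invertible holomorphic matrix, so the natural basis is holomorphic.
\end{proof}

%----------------------------------------
\section{Proof of Theorem \ref{main}}\label{proof}
%----------------------------------------

For $r=1,\dots,g$ define a metric on $\sphere$ by
\[
\rho_r=\begin{cases}
\rho_0&\text{on }D_r,\\
(\rho_0\circ L_r)\,|L_r'|^2&\text{on }\sphere\setminus D_r .
\end{cases}
\]
It is smooth, because both expressions equal $\rho$ near $C_r$. We compare
the surfaces
\[
M_0=(\sphere,\rho_0),\qquad
M_1=(X,\rho)\sqcup(\sphere,\rho_1)\sqcup\dots\sqcup(\sphere,\rho_g).
\]
Cut $M_0$ along $C$. In $M_1$, cut $X$ along the images of
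$C_{-1},\dots,C_{-g}$, and cut $(\sphere,\rho_r)$ along $C_r$. This
identifies the cuts in $M_1$ with $C$, and the two surfaces are isometric
near $C$. After cutting, each becomes
$\overline D\sqcup\overline{D'}$ with the metric $\rho_0$.

We mark the objects belonging to $M_i$ by the subscript $i$, and abbreviate
$Q_i=Q_i^0$. The forms \eqref{Q} at $\lambda=0$ are
\begin{equation}\label{two-forms}
Q_0(f)=E(f)+E'(f),\qquad
Q_1(f)=E\bigl((1+\sigma)f^-\bigr)+E'\bigl((1+\sigma)f^+\bigr).
\end{equation}
Their null vectors are the restrictions of holomorphic sections over $M_i$.
So the null space of $Q_0$ is $\Pi$, and that of $Q_1$ is $\cP^+$.

\subsection{Computation of the ratio of determinants}

\begin{proposition}\label{regluing}
With $b$ as in Lemma \ref{finite},
\[
\frac{{\det}'\Delta_n}{\det N_n}
=b^2\,|F(n)|^2\,\frac{Z(\rho_0)}{Z(\rho_1)\cdots Z(\rho_g)} .
\]
\end{proposition}

\begin{proof}
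\emph{Step 1. Reduction to the boundary.}
Give $\cB$ the inner product $Q_0^1$, which is equivalent to the Sobolev
one. The operators $\cR_0(\lambda)$ and $\cR_1(\lambda)$ have the same
complete symbol, so their difference is smoothing. Hence $Q_1^1$ is
admissible, and by Lemma \ref{expansion} so are all $Q_i^\lambda$ with
$\lambda\geq0$.

The first two factors on the right of \eqref{BFK} are the same for $M_0$
and $M_1$. Along the segment $\cR_s=(1-s)\cR_0+s\cR_1$, the regularized
determinant of $\cR_s$ and the Fredholm determinant of $\cR_0^{-1}\cR_s$
have the same logarithmic derivative, namely
$\Tr\cR_s^{-1}(\cR_1-\cR_0)$. Therefore, for $\lambda>0$,
\begin{equation}\label{relative}
\frac{\det(\Delta_{M_1}+\lambda)}{\det(\Delta_{M_0}+\lambda)}
=\det\bigl(\cR_0(\lambda)^{-1}\cR_1(\lambda)\bigr)
=\frac{\det Q_1^\lambda}{\det Q_0^\lambda}.
\end{equation}

\smallskip\noindent
\emph{Step 2. The limit $\lambda\to0$.}
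Let $\cB_0$ be the subspace $\cH\oplus\sigma\cH$ of $\cB$. For an
admissible form $Q$ on $\cB$ and a list $e=(e_1,\dots,e_m)$ in $\cP$, let
$[Q;e]$ be the determinant of the admissible form
\[
(f,t)\longmapsto Q\Bigl(f+\sum_jt_je_j\Bigr)
\]
on the orthogonal sum $\cB_0\oplus\C^m$. If $e$ is a basis of $\cP$, then
Lemma \ref{forms}(i) gives $[Q;e]=\beta|\det e|^2\det Q$, where $\beta>0$
is independent of $Q$ and $e$.

Let $\kappa=(\kappa_1,\dots,\kappa_k)$ be a basis of the null space of
$Q_i$, and let $(e,\kappa)$ be a basis of $\cP$. Let $G_i$ be the Gram
matrix of the holomorphic sections $P_i\kappa_j$. Apply Lemma
\ref{forms}(ii) to $[Q_i^\lambda;e,\kappa]$, splitting off the last $k$
coordinates. By Lemma \ref{expansion}, the first diagonal block converges
in trace norm to an invertible operator as $\lambda\to0$, the off-diagonal
blocks are $O(\lambda)$, and the last block is
$\lambda G_i+O(\lambda^2)$. Hence
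\[
\beta\,|\det(e,\kappa)|^2\det Q_i^\lambda
=\lambda^k\bigl([Q_i;e]\det G_i+o(1)\bigr).
\]
Also $\det(\Delta_{M_i}+\lambda)=\lambda^k({\det}'\Delta_{M_i}+o(1))$.

For $M_1$ take $\kappa=e^+$ and $e=e^-$. For $M_0$ take $\kappa=e^0$ and
$e=((1+\sigma)e^-,\xi)$. Then \eqref{relative} and Lemma \ref{finite} give
\begin{equation}\label{limit}
{\det}'\Delta_n\,\frac{Z(\rho_1)\cdots Z(\rho_g)}{Z(\rho_0)}
=b^2|\Phi|^2\,\frac{[Q_1;e^-]}{[Q_0;(1+\sigma)e^-,\xi]} .
\end{equation}

\smallskip\noindent
\emph{Step 3. Change of variables.}
In the notation \eqref{split}, define the operator $A$ and the form
$\widetilde Q$ by
\[
Af=f-\cL x+\cL y,\qquad
\widetilde Q(f)=E(x+\sigma x+p)+E'(\sigma y).
\]
Since $E'$ vanishes on $\cO$, identity \eqref{key} shows that
$Q_0\circ A=\widetilde Q$. Both $Q_0$ and $A$ descend to $\cB/\Pi$, and
$((1+\sigma)e^-,\xi)$ is a basis of $\cP/\Pi$. The operator $A-1$ is of
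trace class, and $A$ induces $1$, $1-\cL$ and $1$ on $\cP/\Pi$, $\cO/\cP$
and $\cB/\cO$, respectively. By Proposition \ref{transfer} and Lemma
\ref{forms}(i),
\begin{equation}\label{first}
[\widetilde Q;(1+\sigma)e^-,\xi]=|F_0(n)|^2\,[Q_0;(1+\sigma)e^-,\xi].
\end{equation}

Next apply Lemma \ref{forms}(ii) to the left side, splitting off the
coordinates along $\xi$. The minimum over $y$ is attained at $y=0$, and
what remains is the form \eqref{minimum}. By Proposition \ref{gram},
\begin{equation}\label{second}
[\widetilde Q;(1+\sigma)e^-,\xi]
=\frac{[\widetilde Q;(1+\sigma)e^-]}{\det N_n}.
\end{equation}

Finally, let $J$ be the bounded involution of $\cB_0\oplus\cP^-$ which
exchanges $x^+$ and $y^+$ and leaves $x^-$, $y^-$ and $p^-$ unchanged. For
$f=x+p^-+\sigma y$ we have
\[
(Jf)^-=x^-+p^-+\sigma x^+,\qquad (Jf)^+=y^++\sigma y^- .
\]
Substituting in \eqref{two-forms}, we get
\[
Q_1(Jf)=E\bigl((1+\sigma)(x+p^-)\bigr)+E'\bigl((1+\sigma)y\bigr)
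=\widetilde Q\bigl(x+(1+\sigma)p^-+\sigma y\bigr).
\]
The forms defining $[Q_1;e^-]$ and $[\widetilde Q;(1+\sigma)e^-]$ are thus
related by an involution. Both are admissible, so Lemma \ref{forms}(i)
gives
\begin{equation}\label{third}
[\widetilde Q;(1+\sigma)e^-]=[Q_1;e^-].
\end{equation}

By \eqref{first}--\eqref{third}, the last fraction in \eqref{limit} equals
$|F_0(n)|^2\det N_n$. This proves the proposition.
\end{proof}

\subsection{Computation of the contribution of the spheres}

\begin{proposition}\label{liouville}
We have $I(\rho_0)-\sum_{r=1}^gI(\rho_r)=S-4\pi(g-1)$.
\end{proposition}

\begin{proof}
Put $\phi=\log\rho_0$. The metrics $\rho_0$ and $\rho_1$ agree on $D_1$,
which contains $\infty$. Outside $D_1$ we have
$\log\rho_1=\phi\circ L_1+\log|q_1|^2$. The Dirichlet integral is
conformally invariant, so
\begin{equation}\label{I1}
I(\rho_0)-I(\rho_1)
=\iint\limits_{\sphere\setminus(D_1\cup D_{-1})}|\phi_z|^2\,\ud^2z .
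\end{equation}

Now let $r\geq2$ and $c=c(L_r)$. Outside $D_r$ write $\log\rho_r=w+\ell$,
with $w=\phi\circ L_r$ and $\ell=\log|L_r'|^2$. There $w$ is smooth, also
at $\infty$, and its Dirichlet integral is that of $\phi$ over $D_{-r}$.
The function $\ell$ is harmonic on $\C\setminus D_r$, and
$\ell=-4\log|cz|+O(1/|z|)$ at infinity. By Green's formula, the integral of
$|w_z+\ell_z|^2-|w_z|^2$ over $\{|z|<R\}\setminus D_r$ equals
\[
-\frac i4\oint(2w+\ell)(\ell_z\,\ud z-\ell_{\bar z}\,\ud\bar z),
\]
taken over $C_r$ and over the circle $|z|=R$.

The circle contributes $-4\pi w(\infty)+8\pi\log|c|+8\pi\log R+o(1)$. The
other terms of \eqref{I} are
$-8\pi\log R+4\pi w(\infty)-16\pi\log|c|$. In the limit these add up to
$-4\pi\log|c|^2$. On $C_r$ we have $2w+\ell=2\log\rho-\ell$ and
$\ell_z=L_r''/L_r'$, so $C_r$ contributes the negative of the contour term
of $S_r$. Hence
\begin{equation}\label{Ir}
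I(\rho_r)=\iint\limits_{D_r\cup D_{-r}}|\phi_z|^2\,\ud^2z-S_r .
\end{equation}
Subtract \eqref{Ir} for $r=2,\dots,g$ from \eqref{I1}. The result is
\eqref{action} without the term $\iint_D\rho\,\ud^2z=4\pi(g-1)$.
\end{proof}

Insert \eqref{sphere} into Proposition \ref{regluing} and use Proposition
\ref{liouville}. This gives \eqref{factorization} with
\begin{equation}\label{constant}
c_{g,n}=b^2\bigl(a_ne^{-\nu/3}\bigr)^{1-g}.
\end{equation}
The other assertions of Theorem \ref{main} are contained in Lemma
\ref{convergence} and Proposition \ref{gram}. The proof is complete.

\begin{remark}
The round metric $h=(1+|z|^2)^{-2}$ has $I(h)=-4\pi$, so
$a_n=e^{-\nu/3}Z(h)$. The proof of Lemma \ref{finite} shows that $b=1$ when
$\xi$ is a basis of the lattice of elements of $\widetilde\Pi^g$ with
integer coefficients.
\end{remark}

\begin{remark}\label{omitted}
The variational method also leads to \eqref{Fn}. In Step 1 of the proof of
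\cite[Proposition 5.3]{MT06}, the regularized diagonal value
$\widehat T_n$ of a Poincar\'e series is written as a sum over
$\gamma\neq\mathrm{id}$. However, the term $\gamma=\mathrm{id}$ of that
series is
\[
\frac1\pi\,\frac1{z-z'}\,\frac{\theta(z')}{\theta(z)},
\qquad\theta(z)=z^{n-1}(z-1),
\]
and the regularization removes only $1/(\pi(z-z'))$. What is left adds
\[
\frac1\pi\Bigl((n-1)\Bigl(\frac{\theta'}{\theta}\Bigr)^2
-\frac{2n-1}{2}\,\frac{\theta''}{\theta}\Bigr)
\]
to $\widehat T_n$. This function has double poles at $0$ and $1$, with
leading coefficients $n(n-1)/(2\pi)$ and $(n-1)/\pi$. In the contour
integrals of that step it gives
$-\tfrac12n(n-1)\,\partial\log q_1-(n-1)\,\partial\log q_2$, which is the
logarithmic derivative of the ratio of \eqref{Fn} to \eqref{printed}.
\end{remark}

\end{document}
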